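\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\def\BP{\mathsf{P}}
\def\BE{\mathsf{E}}
\def\BR{\mathbb{R}}
\def\dd{\,\mathrm{d}}
\def\ee{\mathrm{e}}
\def\w{\omega}
\def\ep{\varepsilon}
\def\one{\bm{1}}
\def\vol{\mathsf{vol}}
\def\CRU{\mathrm{CRU}}
\def\UU{\mathcal{U}}
\def\VV{\mathcal{V}}
\def\BB{\mathcal{B}}
\def\MM{\mathcal{M}}

\title{Exact Welfare Bounds in Risk Sharing with Many States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agents who share risk over $d$ states may renegotiate after a random shock, provided that all of them gain by a margin $\ep$. Echenique and Pourbabaee showed that this is exponentially unlikely in convex economies without aggregate uncertainty, for shocks spread over a ball. We find the exact worst-case probability for every law of the shock, every positive aggregate endowment and every degree of inefficiency, both with and without convexity. In their setting it is the volume of a spherical cap, with an exponent at least four times theirs. Dropping convexity multiplies it by at most $d$. We also find the optimal form of their bound on sets of priors: an exponent of order $\ep\sqrt d$ becomes one of order $\ep^2d$.
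\end{abstract}

\clearpage
\tableofcontents
\clearpage

\section{Introduction}

A group of agents has agreed on how to divide an aggregate endowment in each of $d$ states of the world. The endowment is then hit by a random shock $z$. Reopening the agreement is costly, so the agents do it only if each of them can be given a plan that is strictly better even after a fraction $\ep$ of it is lost. How large can the probability of renegotiation be? \citet{EP}, henceforth EP, bound it by $\ee^{-\ep^2d/8r^2}$ when preferences are convex, the agreement is efficient, the endowment is $1$ in every state, and $z$ is uniform on a ball of radius $r$. Their bound extends to densities of bounded size on the ball, and we know of no later improvement. \textit{Our main result gives the exact worst-case probability, and it needs none of these four assumptions.}

Two extreme economies explain the answer. Take an efficient agreement and a unit endowment, and put $\eta=\ep/(1-\ep)$. If $z(s)\le\eta$ in every state, then the group, after paying the cost, has no more than it had before. Renegotiation therefore requires $z(s)>\eta$ in some state. This is also sufficient when one agent judges a change by its best state and the others judge it by its worst. So the worst case over all economies is the probability that \emph{some} coordinate of $z$ exceeds $\eta$. Among convex economies, and for shocks uniform on a ball, the worst case occurs when a single state matters. It is the probability that \emph{one given} coordinate exceeds $\eta$.

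The numerical difference is large. In EP's example, with $r=1$, $\ep=0.1$ and $d=4000$, their bound is about $0.67\%$. The true worst case is below $10^{-12}$ for convex economies, and below $4\cdot10^{-9}$ for all economies.

We give the optimal form of each of EP's three theorems, and number ours to match. Theorem~\ref{thm:walras} concerns an individual who absorbs the shock alone, in or out of equilibrium. Theorem~\ref{thm:main}, the main result, concerns collective renegotiation. It covers inefficient agreements too, and so sharpens EP's result on the coefficient of resource utilization.

Theorem~\ref{thm:beliefs} concerns beliefs. EP show that if two groups can both gain from trade by a margin $\ep$, then the priors of one group fill at most a fraction $\frac12\ee^{-c\ep\sqrt d}$ of the simplex. We determine how large the two volumes can be simultaneously, for every $d$ and $\ep$. The smaller is at most $\frac12\ee^{-\ep^2d/8}$. Theorem~\ref{thm:many} extends the optimal exponential rate to any number of individual agents.

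EP derive their results from Euclidean isoperimetric inequalities. We keep their separation arguments, and then solve the extremal problem that remains. For the first two theorems this takes only monotonicity, explicit economies, and classical estimates for spherical caps. The third takes more work. It rests on a crossing property of linear functionals on the simplex, which shows that the extremal trade is an all-or-nothing bet in every state but at most one.

\section{The Model}

The model is that of EP.

\subsection{Notations and Conventions}

There are $d\ge2$ states $s\in\{1,\dots,d\}$. We write $e_s$ for the unit vectors, $\one$ for their sum, and $\|\cdot\|$ for the Euclidean norm. The notation $x\gg y$ means $x(s)>y(s)$ for all $s$. The probability simplex is $\Delta_d$, and $\vol$ is the uniform probability measure on it.

Let $\BP^r$ be the uniform law on the centered ball of radius $r$ in $\BR^d$. For $\kappa\ge1$, let $\MM^r_\kappa$ be the set of laws whose density with respect to $\BP^r$ is at most $\kappa$. For $t\ge0$ define
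\[
C_d(t)=\BP^1\big(z(1)>t\big),\qquad W_d(t)=\BP^1\Big(\max_s z(s)>t\Big).
\]
Both vanish for $t\ge1$. The first, which we also use for $d=1$, is the relative volume of a spherical cap. Lemma~\ref{lem:caps} shows that, for $0<t<1$,
\begin{equation}\label{eq:capsimple}
C_d(t)\le\tfrac12(1-t^2)^{(d+1)/2}\le\tfrac12\ee^{-t^2d/2},\qquad W_d(t)\le d\,C_d(t).
\end{equation}

\subsection{Preferences and Uncertainty}

An \emph{act} is a vector in $\BR^d$. A \emph{preference} $\succeq$ is a complete, transitive and continuous relation on acts that is monotone: $f\ge g$ implies $f\succeq g$, and $f\gg g$ implies $f\succ g$. It is \emph{strongly monotone} if $f\ge g$ and $f\ne g$ imply $f\succ g$. It is \emph{convex} if its upper contour sets are convex. We assume these last two properties only where we say so. For $\ep\in[0,1)$, agent $i$'s \emph{$\ep$-upper contour set} at $f$ is
\[
\UU_i^{(\ep)}(f)=\{g:(1-\ep)g\succ_i f\}.
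\]

\subsection{Exchange Economies}

An \emph{economy} has a finite set $I$ of $n$ agents, each with a preference $\succeq_i$ and an endowment $\w_i\in\BR^d_+$. It is \emph{convex} if every preference is. An \emph{allocation} is a profile $f=(f_i)_{i\in I}$ of acts that sum to $\w=\sum_i\w_i$. It is \emph{Walrasian} if there is a price vector $p$ such that, for all $i$, $p\cdot f_i=p\cdot\w_i$ and $g\succ_if_i$ implies $p\cdot g>p\cdot\w_i$.

The aggregate bundles that permit renegotiation form the set
\[
\VV^{(\ep)}(f)=\sum_{i\in I}\UU_i^{(\ep)}(f_i)=(1-\ep)^{-1}\VV^{(0)}(f).
\]
This set is nonempty, open and upward closed. The allocation is \emph{weakly Pareto optimal} if $\w\notin\VV^{(0)}(f)$. For $\w\gg0$, the \emph{coefficient of resource utilization} of \citet{Debreu} is
\[
\CRU(f)=\inf\{b\in\BR: b\,\w\in\VV^{(0)}(f)\}.
\]
It is at most $1$, and it equals $1$ exactly when $f$ is weakly Pareto optimal.

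\section{Main Results}

We treat individual welfare, collective welfare and beliefs in turn. Interpretation is left to Section~\ref{sec:discussion} and proofs to Section~\ref{sec:proofs}.

\subsection{Walrasian Equilibrium}\label{sec:walras}

Suppose that the shock is offered to each agent separately, and ask whether anyone takes it.

\begin{theorem}\label{thm:walras}
Let $\ep\in(0,1)$, $\tau>0$ and $t=\ep\tau/((1-\ep)r)$. Let $f$ be an allocation with $f_i\ge\tau\one$ for all $i$, and let $\BP\in\MM^r_\kappa$. Then
\[
\BP\big((1-\ep)(f_i+z)\succ_if_i\text{ for some }i\big)\le
\begin{cases}
\min\{1,\kappa\,C_d(t)\}&\text{if $f$ is Walrasian},\\
\min\{1,\kappa\,W_d(t)\}&\text{in general}.
\end{cases}
\]
Both bounds are attained, for all values of $d,n,\ep,\tau,r$ and $\kappa$.
\end{theorem}

EP's bound, for the Walrasian case, is $\kappa\,\ee^{-\ep^2\tau^2d/8r^2}$. By~\eqref{eq:capsimple}, the optimal exponent is at least $4/(1-\ep)^2$ times as large. Equilibrium contributes at most a factor $d$.

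\subsection{Optimality and Resource Utilization}\label{sec:pareto}

Now let the agents redistribute $\w+z$ among themselves.

\begin{theorem}\label{thm:main}
Fix $\w\gg0$, $n\ge2$, $\beta\in(0,1]$ and $\ep\in[0,1)$, and put
\[
\theta=\frac{\beta}{1-\ep}-1.
\]
Let $z$ have an arbitrary law $\BP$ on $\BR^d$. Consider all economies with $n$ agents and aggregate endowment $\w$, and all allocations $f$ with $\CRU(f)=\beta$.
\begin{enumerate}
\item[(i)] Over all such economies and allocations,
\[
\max\ \BP\big(\w+z\in\VV^{(\ep)}(f)\big)=\BP\big(z(s)>\theta\,\w(s)\text{ for some }s\big).
\]
\item[(ii)] Over the convex ones,
\[
\sup\ \BP\big(\w+z\in\VV^{(\ep)}(f)\big)=\sup_{p\in\Delta_d}\BP\big(p\cdot z>\theta\,p\cdot\w\big).
\]
More precisely, each convex economy and allocation has a $p\in\Delta_d$ for which the event on the left implies the event on the right. For each $p\in\Delta_d$ there is a convex economy in which the two events coincide.
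\end{enumerate}
\end{theorem}

The theorem asks for no density, independence or bounded support. For example, (i) bounds the probability by $\sum_s\BP(z(s)>\theta\w(s))$, which involves only the marginals of the shock. For EP's class of shocks we obtain the following.

\begin{corollary}\label{cor:ball}
In Theorem~\ref{thm:main}, suppose that $\theta>0$, and put $\tau=\min_s\w(s)$ and $t=\theta\tau/r$. For every $\BP\in\MM^r_\kappa$,
\[
\BP\big(\w+z\in\VV^{(\ep)}(f)\big)\le
\begin{cases}
\min\{1,\kappa\,C_d(t)\}&\text{if the economy is convex},\\
\min\{1,\kappa\,W_d(t)\}&\text{in general}.
\end{cases}
\]
The first bound is attained for every $\w$, and the second is attained when $\w=\tau\one$. For fixed $t\in(0,1)$, as $d\to\infty$,
\[
C_d(t)\sim\frac{(1-t^2)^{(d+1)/2}}{t\sqrt{2\pi d}},\qquad W_d(t)\sim d\,C_d(t).
\]
\end{corollary}

EP's Theorem~2 is the convex case with $\w=\one$ and $\beta=1$, where $t=\ep/((1-\ep)r)$. The corollary replaces their rate of decay $\ep^2/8r^2$ by
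\[
-\frac12\log\Big(1-\frac{\ep^2}{(1-\ep)^2r^2}\Big),
\]
and shows that the rate is the same without convexity. Nonconvex preferences in risk sharing are studied by \citet{GS18}, whose question is when efficient allocations provide full insurance.

For inefficient allocations, EP's Proposition~1 treats the single margin $\ep=1-\beta^2$. The corollary treats every $\ep>1-\beta$. That is the whole useful range: if $\ep\le1-\beta$, then $\theta\le0$, and the worst case under $\BP^r$ is at least $1/2$.

\subsection{Prior Beliefs and Welfare-Improving Trade}\label{sec:beliefs}

In this subsection, as in the corresponding part of EP, $\w=\one$ and allocations are nonnegative. An allocation $f$ is \emph{$\ep$-Pareto dominated} if some nonnegative allocation $g$ has $(1-\ep)g_i\succ_if_i$ for all $i$. The link between efficiency and shared priors is due to \citet{BCGT} and \citet{RSS}. Following the latter, agent $i$'s \emph{subjective belief set} is
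\[
\BB_i=\{\mu\in\Delta_d:\mu\cdot x\ge\mu\cdot f_i\text{ for all }x\succeq_if_i\},
\]
and for a group $J$ we put $\BB_J=\bigcap_{i\in J}\BB_i$.

Fix $\ep\in(0,1)$ and let $\delta=\ep/(2-\ep)$. For $a\in[0,d]$, let $y_a\in[-1,1]^d$ equal $1$ in the first $\lfloor a\rfloor$ states, $2(a-\lfloor a\rfloor)-1$ in the next state (if there is one), and $-1$ in the rest. Define the nondecreasing function
\[
\Phi(a)=\vol\{\mu:\mu\cdot y_a>\delta\}.
\]

\begin{theorem}\label{thm:beliefs}
Suppose that $f$ is $\ep$-Pareto dominated, and let $J$ be a nonempty proper subset of $I$. Then there is $a\in[0,d]$ with
\begin{equation}\label{eq:frontier}
\vol(\BB_J)\le\Phi(a)\qquad\text{and}\qquad\vol(\BB_{J^c})\le\Phi(d-a).
\end{equation}
Consequently,
\begin{equation}\label{eq:minvol}
\min\{\vol(\BB_J),\vol(\BB_{J^c})\}\le\Phi(d/2)\le C_{d-1}(\delta)\le\tfrac12(1-\delta^2)^{d/2},
\end{equation}
and $\Phi(d/2)=C_{d-1}(\delta)$ when $d$ is even.

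Conversely, whenever $\Phi(a)$ and $\Phi(d-a)$ are positive, two-agent economies with convex, strongly monotone preferences come arbitrarily close to equality in both parts of~\eqref{eq:frontier}. In particular, $\Phi(d/2)$ is the optimal bound in~\eqref{eq:minvol} for every $d$ and $\ep$.
\end{theorem}

With many agents, the theorem restricts only intersections of belief sets. An intersection can be small even if every individual set is large. The next result restricts the individual sets.

\begin{theorem}\label{thm:many}
If $f$ is $\ep$-Pareto dominated, then
\[
\prod_{i\in I}\vol(\BB_i)\le(1-\delta^2)^d.
\]
If $n\ge2$ divides $d$, there are economies with convex, strongly monotone preferences in which every $\vol(\BB_i)$ is arbitrarily close to $C_{2d/n-1}(\delta)$. Hence, for each fixed $n\ge2$, the base $1-\delta^2$ cannot be lowered.
\end{theorem}

Thus some agent has $\vol(\BB_i)\le(1-\delta^2)^{d/n}$, and this rate is optimal too. For $n\ge3$ we do not determine the best subexponential factor.

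\section{Discussion}\label{sec:discussion}

\subsection{Implications for Max-Min Agents}

The economies that attain Theorem~\ref{thm:beliefs} have variational preferences \citep{MMR}. EP's leading example is the narrower max-min class of \citet{GS89}, where $u_i(g)=\min_{\mu\in\Pi_i}\mu\cdot g$ for a nonempty compact convex set $\Pi_i\subseteq\Delta_d$. At a constant act, $\BB_i=\Pi_i$. In this case the bound is stronger.

\begin{proposition}\label{prop:meu}
Let two max-min agents hold the allocation $(c\one,(1-c)\one)$, where $c\in[0,1]$. If it is $\ep$-Pareto dominated, then
\[
\min\{\vol(\Pi_1),\vol(\Pi_2)\}\le C_{d-1}\Big(\frac{\ep}{1-\ep}\Big).
\]
For even $d$ and $\ep<1/2$, this bound is optimal.
\end{proposition}

So an exponent of order $\ep^2d$ is the right one for max-min agents as well. We do not claim that this bound is exact for odd $d$.

\subsection{On the Magnitudes of \texorpdfstring{$\ep$ and $r$}{epsilon and r}}

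Exact values show when many states make renegotiation unlikely and when they do not. Take $\w=\one$, $\beta=1$ and $z\sim\BP^r$, and let $\ep$ and $r$ vary with $d$. The typical size of the shock in one state is $\sigma=r/\sqrt d$, so that $t\sqrt d=\theta/\sigma$. Lemma~\ref{lem:caps} gives two thresholds.

For convex economies, the worst case tends to zero if and only if $\theta/\sigma\to\infty$. The decay at fixed $r$ thus comes from the shrinking of the shock in each state. For general economies, suppose that $\theta/\sigma=a\sqrt{\log d}$. Then $C_d(t)=d^{-a^2/2+o(1)}$, so the worst case tends to $0$ if $a>\sqrt2$ and to $1$ if $0<a<\sqrt2$. In the latter range, with $\ep$ fixed, EP's inequality itself fails without convexity.

Shocks that do not shrink can still be handled if prices are dispersed. In a convex economy, with $p$ as in Theorem~\ref{thm:main}(ii), the probability is at most
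\[
C_d\Big(\frac{\theta}{r\|p\|}\Big)\le\frac12\exp\Big(-\frac{\theta^2}{2\sigma^2\|p\|^2}\Big).
\]
Here $\|p\|^{-2}\in[1,d]$ is an effective number of states. When it is proportional to $d$, the decay is exponential even for constant $\sigma$.

\section{Methodology and Proofs}\label{sec:proofs}

We first estimate caps and prove the results on shocks. We then study linear functionals on the simplex and prove the results on beliefs. Besides hyperplane separation, we use two classical facts from convex geometry.
\begin{itemize}
\item[--] \emph{Brunn's theorem} \citep[see][]{Gardner}. For a convex body of dimension $m\ge2$, the volume of parallel hyperplane sections, raised to the power $1/(m-1)$, is concave on its support.
\item[--] \emph{Pr\'ekopa's theorem} \citep{Prekopa}. Integrating a log-concave function over some of its variables gives a log-concave function.
\end{itemize}

\subsection{Spherical Caps}

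Estimates of the following kind are standard \citep[see][]{Ball}. The lower bound on $W_d$ is a form of the subindependence of coordinate slabs \citep{BP}. We have $C_d(t)=c_d\int_t^1(1-x^2)^{(d-1)/2}\dd x$, where $c_d=\Gamma(\frac d2+1)/(\sqrt\pi\,\Gamma(\frac{d+1}2))$. Log-convexity of $\Gamma$ gives $d\le2\pi c_d^2\le d+1$.

\begin{lemma}\label{lem:caps}
For $0<t<1$,
\[
\frac{c_d}{(d+1)\sqrt{t^2+2/(d+3)}}\le\frac{C_d(t)}{(1-t^2)^{(d+1)/2}}\le\min\Big\{\frac12,\frac{c_d}{(d+1)t}\Big\},
\]
and $1-(1-C_d(t))^d\le W_d(t)\le d\,C_d(t)$.
\end{lemma}

\begin{proof}
The substitution $x=x(v)=\sqrt{t^2+(1-t^2)v^2}$ gives
\[
C_d(t)=c_d(1-t^2)^{(d+1)/2}\int_0^1(1-v^2)^{(d-1)/2}\frac{v}{x(v)}\dd v.
\]
The two upper bounds follow from $x(v)\ge v$ and $x(v)\ge t$. Under the probability density $(d+1)v(1-v^2)^{(d-1)/2}$, the mean of $v^2$ is $2/(d+3)$. Jensen's inequality then gives the lower bound.

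The upper bound on $W_d$ is a union bound. For the lower bound, note that the signs of the coordinates are independent fair coins given their absolute values. Hence $1-W_d(t)=\BE\prod_s\chi(z(s))$, where $\chi(x)=1/2$ if $|x|>t$ and $\chi(x)=1$ otherwise. Given $z(k)$, the other coordinates are uniform on a ball of radius $\sqrt{1-z(k)^2}$. So the conditional mean of $\prod_{s<k}\chi(z(s))$ is nondecreasing in $|z(k)|$, while $\chi(z(k))$ is nonincreasing. Their covariance is therefore nonpositive. Since $\BE\chi(z(k))=1-C_d(t)$, induction on $k$ finishes the proof.
\end{proof}

We also use that, for every Borel set $A$,
\begin{equation}\label{eq:kappa}
\max_{\BP\in\MM^r_\kappa}\BP(A)=\min\{1,\kappa\,\BP^r(A)\}.
\end{equation}
The maximum is attained by a density that is constant on $A$, as large as possible there, and constant off $A$.

\subsection{Proof of the Results in Sections~\ref{sec:walras} and~\ref{sec:pareto}}

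\subsubsection*{Proof of Theorem~\ref{thm:walras}}
Let $\eta=\ep/(1-\ep)$, and suppose that $(1-\ep)(f_i+z)\succ_if_i$. By monotonicity, some state has $z(s)>\eta f_i(s)\ge\eta\tau$. Together with~\eqref{eq:kappa}, this gives the general bound.

If $f$ is Walrasian, monotonicity lets us take the price $p$ in $\Delta_d$. Then $p\cdot z>\eta\,p\cdot f_i\ge\eta\tau$. This half-space does not depend on $i$. Its $\BP^r$-measure is $C_d(t/\|p\|)\le C_d(t)$, because $\|p\|\le1$.

For attainment, let $\w_i=f_i=\tau\one$. If all utilities are $g\mapsto g(1)$, then $f$ is Walrasian with $p=e_1$, and the event is $\{z(1)>\eta\tau\}$. If all are $g\mapsto\max_sg(s)$, the event is $\{\max_sz(s)>\eta\tau\}$. Now apply~\eqref{eq:kappa}.\qed

\subsubsection*{Proof of Theorem~\ref{thm:main}}
\emph{Upper bounds.} Write $\VV=\VV^{(0)}(f)$. The event of interest is $(1-\ep)(\w+z)\in\VV$. Since $\VV$ is open, $\beta\w\notin\VV$. Since $\VV$ is upward closed,
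\begin{equation}\label{eq:V1}
\VV\subseteq\{x:x(s)>\beta\w(s)\text{ for some }s\}.
\end{equation}
In a convex economy $\VV$ is also convex, so there is $p\ne0$ with
\begin{equation}\label{eq:V2}
\VV\subseteq\{x:p\cdot x>\beta\,p\cdot\w\}.
\end{equation}
As $\VV$ is upward closed, we may take $p\in\Delta_d$. Substituting $x=(1-\ep)(\w+z)$ in~\eqref{eq:V1} and~\eqref{eq:V2} gives the events in (i) and (ii).

\emph{Attainment.} It suffices to construct economies with equality in~\eqref{eq:V1}, and in~\eqref{eq:V2} for a given $p$. Either equality implies $\CRU(f)=\beta$. Let $f_i=\w_i=\w/n$ and $K=\{x:x\gg0\}$. Give each agent $i\ge3$ the utility $\min_s(g-f_i)(s)$, so that $\UU_i^{(0)}(f_i)=f_i+K$. Note that adding $K$ leaves any open, upward closed set unchanged.

For~\eqref{eq:V1}, let
\[
u_1(g)=\max_s\,(g-f_1)(s),\qquad
u_2(g)=\max_s\min_{s'}\big(g-f_2+(1-\beta)\w(s)e_s\big)(s').
\]
Both are continuous and monotone, and $u_2(f_2)=0$ because $d\ge2$. Thus
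\[
\UU_2^{(0)}(f_2)=\bigcup_s\big(f_2-(1-\beta)\w(s)e_s+K\big).
\]
It follows that $x\in\VV$ if and only if, for some $s$, the vector $x-\w+(1-\beta)\w(s)e_s$ has a positive coordinate. This holds if and only if $x(s)>\beta\w(s)$ for some $s$.

For~\eqref{eq:V2}, choose $s_0$ with $p(s_0)>0$, and put $v=(1-\beta)(p\cdot\w)\,e_{s_0}/p(s_0)$. Let
\[
u_1(g)=p\cdot g,\qquad u_2(g)=\min_s\,(g-f_2+v)(s).
\]
All preferences are now convex. Again $u_2(f_2)=0$, so $\UU_2^{(0)}(f_2)=f_2-v+K$. Hence $\VV=\{x:p\cdot x>p\cdot\w-p\cdot v\}$, and $p\cdot\w-p\cdot v=\beta\,p\cdot\w$.\qed

\begin{remark}
For $\beta=1$, requiring strong monotonicity does not lower either supremum. In (ii), give every agent the utility $p\cdot g$ with $p\gg0$. In (i), let $m_\gamma(x)=\max_sx(s)+\gamma\,\one\cdot x$ with $\gamma>0$. Use $u_1(g)=m_\gamma(g-f_1)$, and $u_i(g)=-m_\gamma(f_i-g)$ for $i\ge2$. Subadditivity of $m_\gamma$ gives $\VV=\w+\{m_\gamma>0\}$. In both cases, pass to the limit with Fatou's lemma.
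\end{remark}

\subsubsection*{Proof of Corollary~\ref{cor:ball}}
By rotation invariance, $\BP^r(p\cdot z>\theta\,p\cdot\w)=C_d\big(\theta\,p\cdot\w/(r\|p\|)\big)$. For $p\in\Delta_d$ we have $p\cdot\w/\|p\|\ge\tau$, with equality at $p=e_s$ when $\w(s)=\tau$. The event in Theorem~\ref{thm:main}(i) is contained in $\{\max_sz(s)>\theta\tau\}$, and equals it when $\w=\tau\one$. The bounds and their attainment follow from Theorem~\ref{thm:main} and~\eqref{eq:kappa}. The asymptotics follow from Lemma~\ref{lem:caps}.\qed

\subsection{Linear Functionals on the Simplex}

For a nonconstant $w\in\BR^m$, let $Y_w=\mu\cdot w$ with $\mu$ uniform on $\Delta_m$. Write $T_w(t)=\BP(Y_w>t)$, let $M_w$ be the density of $Y_w$, and let $O_w=(\min w,\max w)$. These objects do not depend on the order of the coordinates. The density is positive and continuous on $O_w$. For $m\ge3$, Brunn's theorem says that $M_w^{1/(m-2)}$ is concave there. The subscript $w,x$ refers to $w$ with one more coordinate $x$.

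The function $M_w$ is the B-spline of \citet{CS}. The next lemma consists of a known spline recurrence and an instance of total positivity \citep{Karlin}; we include a proof. Tails of $Y_w$ for a given $w$ are studied by \citet{Bel}, and its quantiles underlie Gaffke's confidence interval \citep[see][]{Ming}. Our problem is to make two opposite tails large at once.

\begin{lemma}\label{lem:spline}
Let $w\in\BR^m$ be nonconstant.
\begin{enumerate}
\item[(a)] For $x\in\BR$ and $t\in O_w$, we have $T_{w,x}(t)-T_w(t)=(x-t)M_{w,x}(t)/m$.
\item[(b)] If $x\le x'$, then $M_{w,x'}/M_{w,x}$ is nondecreasing on $O_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The variable $Y_{w,x}$ has the law of $x+V(Y_w-x)$, where $V$ is independent of $Y_w$ and $\BP(V\le v)=v^m$ on $[0,1]$. For $t>x$ this gives
\[
T_{w,x}(t)=T_w(t)-(t-x)^mH(t),\qquad H(t)=\int_t^\infty(v-x)^{-m}M_w(v)\dd v.
\]
Differentiating yields $M_{w,x}(t)=m(t-x)^{m-1}H(t)$, and (a) follows. The case $t<x$ follows by reflection. At $t=x$ both sides vanish.

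(b) By (a), $M_{w,x}$ is differentiable on $O_w\setminus\{x\}$, and there
\[
mM_w(t)=(m-1)M_{w,x}(t)+(x-t)M'_{w,x}(t).
\]
Write $M_{w,x,x'}=q^m$, with $q$ concave. For $t\in O_w\setminus\{x,x'\}$, let $L_t(v)=q(t)+(v-t)q'(t)$ be the tangent to $q$ at $t$. Apply the last display to $(w,x)$ with $x'$ appended, and to $(w,x')$ with $x$ appended:
\[
(m+1)M_{w,x}(t)=m\,q(t)^{m-1}L_t(x'),\qquad(m+1)M_{w,x'}(t)=m\,q(t)^{m-1}L_t(x).
\]
So the ratio in (b) is $L_t(x)/L_t(x')$, a quotient of positive numbers. Take $t<t'$. By concavity, $L_t$ and $L_{t'}$ agree at some $v\in[t,t']$, where their value is at least $q(v)>0$. Expanding both lines around $v$ gives
\[
L_{t'}(x)L_t(x')-L_t(x)L_{t'}(x')=(x'-x)\,L_t(v)\,\big(q'(t)-q'(t')\big)\ge0.
\]
This proves (b) away from $x$ and $x'$. Continuity covers those two points.
\end{proof}

The next lemma says that moving two coordinates apart, without increasing an upper tail, cannot decrease a lower tail.

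\begin{lemma}\label{lem:spread}
Let $y=(c,a,b)$ and $y'=(c,a',b')$, where $c\in\BR^{d-2}$ and $a'\le a\le b\le b'$. Let $t<t'$ lie in $O_y$. If $T_{y'}(t')\le T_y(t')$, then $T_{y'}(t)\le T_y(t)$.
\end{lemma}

\begin{proof}
Suppose that $v'$ is obtained from $v\in\BR^d$ by changing one coordinate from $x$ to $x'$. Then $(v,x')$ is a permutation of $(v',x)$. Subtracting two instances of Lemma~\ref{lem:spline}(a) gives $T_{v'}-T_v=(x'-x)M_{v,x'}/d$ on $O_v\cap O_{v'}$.

Use this to compare both $y'$ and $y$ with $w=(c,a',b)$. Since $O_y\subseteq O_w\subseteq O_{y'}$, on $O_y$ we obtain
\[
T_{y'}-T_y=\frac{M_{w,a}}{d}\Big[(b'-b)\frac{M_{w,b'}}{M_{w,a}}-(a-a')\Big].
\]
The bracket is nondecreasing by Lemma~\ref{lem:spline}(b). If it is nonpositive at $t'$, it is nonpositive at $t$.
\end{proof}

The last lemma compares the simplex with a ball of the same dimension. Its proof is in Section~\ref{sec:gap}.

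\begin{lemma}\label{lem:gap}
For all $x\in[0,1]^d$, $t\in\BR$ and $\gamma>0$,
\[
\min\big\{\vol\{\mu\cdot x\le t\},\ \vol\{\mu\cdot x\ge t+\gamma\}\big\}\le C_{d-1}(\gamma).
\]
\end{lemma}

We also record that
\begin{equation}\label{eq:betacap}
\BP\big(B>\tfrac{1+\gamma}2\big)=C_{2k-1}(\gamma)\qquad\text{if }B\sim\mathrm{Beta}(k,k),
\end{equation}
for integers $k\ge1$, because $2B-1$ has density proportional to $(1-v^2)^{k-1}$. The mass that a uniform $\mu$ gives to $k$ states is $\mathrm{Beta}(k,d-k)$. So Lemma~\ref{lem:gap} is sharp for even $d$.

\subsection{Proof of the Results in Section~\ref{sec:beliefs}}

Both theorems reduce to statements about half-spaces. For nonnegative allocations $f$ and $g$, put
\[
h_i=(1-\ep)g_i-f_i,\qquad H_i=\{\mu\in\Delta_d:\mu\cdot h_i>0\}.
\]
Note that $\sum_ih_i=-\ep\one$.

\begin{lemma}\label{lem:half}
If $(1-\ep)g_i\succ_if_i$, then $\BB_i\subseteq H_i$. Conversely, if $\vol(H_i)>0$, there is a convex, strongly monotone preference with $(1-\ep)g_i\succ_if_i$ and with $\vol(\BB_i)$ arbitrarily close to $\vol(H_i)$.
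\end{lemma}

\begin{proof}
By continuity, $(1-\ep)g_i-\gamma\one\succ_if_i$ for some $\gamma>0$. So $\mu\cdot h_i\ge\gamma$ on $\BB_i$.

For the converse, take a compact convex set $\Pi\subseteq H_i\cap\{\mu\gg0\}$ of nearly the same volume as $H_i$. Let $u_i(x)=\min_{\mu\in\Pi}\mu\cdot(x-f_i)$. This utility is concave and strongly monotone, and $u_i((1-\ep)g_i)>0=u_i(f_i)$. Finally, $\Pi\subseteq\BB_i\subseteq H_i$.
\end{proof}

\subsubsection*{Proof of Theorem~\ref{thm:beliefs}}
Let $g$ dominate $f$, and put $h=\sum_{i\in J}h_i\in[-1,1-\ep]^d$. By Lemma~\ref{lem:half}, $\mu\cdot h>0$ on $\BB_J$ and $\mu\cdot h<-\ep$ on $\BB_{J^c}$. The vector $y=(2h+\ep\one)/(2-\ep)$ lies in $[-1,1]^d$, and
\[
\vol(\BB_J)\le F_+(y):=\vol\{\mu\cdot y>\delta\},\qquad
\vol(\BB_{J^c})\le F_-(y):=\vol\{\mu\cdot y<-\delta\}.
\]
Since $-y_a$ is a permutation of $y_{d-a}$, we have $F_-(y_a)=\Phi(d-a)$. If $F_+(y)=0$, then~\eqref{eq:frontier} holds with $a=0$. If $F_-(y)=0$, it holds with $a=d$. So assume that both are positive. Then $\pm\delta\in O_y$.

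Suppose that two coordinates $b_1\le b_2$ of $y$ lie in $(-1,1)$. Replace them by a pair that moves along straight segments from $(-1,b_2)$ to $(-1,1)$, and then to $(b_1,1)$. The vector stays nonconstant, so $F_+$ varies continuously. It starts at or below $F_+(y)$ and ends at or above $F_+(y)$. Hence some $y'$ on the path has $F_+(y')=F_+(y)$. Lemma~\ref{lem:spread}, with $t=-\delta$ and $t'=\delta$, gives $F_-(y')\ge F_-(y)$.

The vector $y'$ has fewer coordinates in $(-1,1)$ than $y$. After finitely many such steps at most one remains, and the vector is a permutation of some $y_a$. This proves~\eqref{eq:frontier}.

One of $a$ and $d-a$ is at most $d/2$, which gives the first inequality in~\eqref{eq:minvol}. Since $F_+(y_{d/2})=F_-(y_{d/2})$, the second is Lemma~\ref{lem:gap} with $x=(\one+y_{d/2})/2$, $t=(1-\delta)/2$ and $\gamma=\delta$. For even $d$ it is an equality by~\eqref{eq:betacap}. The third is~\eqref{eq:capsimple}.

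For the converse, let $f_1=g_2=(\one-y_a)/2$ and $f_2=g_1=(\one+y_a)/2$. Then
\[
h_1=\tfrac{2-\ep}2(y_a-\delta\one),\qquad h_2=\tfrac{2-\ep}2(-y_a-\delta\one).
\]
So $\vol(H_1)=\Phi(a)$ and $\vol(H_2)=\Phi(d-a)$, and Lemma~\ref{lem:half} supplies the preferences. Finally, $\Phi(d/2)>0$ because $\delta<1$.\qed

\subsubsection*{Proof of Theorem~\ref{thm:many}}
A uniform $\mu$ is a vector of independent standard exponentials $E_s$, divided by their sum. Let $\lambda=\ep/(2(1-\ep))$, so that $\lambda h_i(s)\le\ep/2<1$. Lemma~\ref{lem:half} and Markov's inequality give
\[
\vol(\BB_i)\le\BE\exp\Big(\lambda\sum_sh_i(s)E_s\Big)=\prod_s\big(1-\lambda h_i(s)\big)^{-1}.
\]
Fix a state $s$, and let $P=\sum_i\max\{h_i(s),0\}$. Then $P\le1-\ep$, and the negative parts of the $h_i(s)$ sum to $P+\ep$. Grouping the factors by sign,
\begin{align*}
\prod_i\big(1-\lambda h_i(s)\big)&\ge(1-\lambda P)\big(1+\lambda(P+\ep)\big)=1+\lambda\ep-\lambda^2P(P+\ep)\\
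&\ge1+\lambda\ep-\lambda^2(1-\ep)=\frac{(2-\ep)^2}{4(1-\ep)}=\frac1{1-\delta^2}.
\end{align*}
Multiplying over states proves the bound.

Now let $d=nk$. Split the states into blocks $S_1,\dots,S_n$ of size $k$, with $S_{n+1}=S_1$. Let $g_i$ be the indicator of $S_i$, and $f_i$ that of $S_{i+1}$. Then $\mu\in H_i$ exactly when
\[
\frac{\mu(S_i)}{\mu(S_i)+\mu(S_{i+1})}>\frac1{2-\ep}=\frac{1+\delta}2.
\]
The left side is $\mathrm{Beta}(k,k)$, so $\vol(H_i)=C_{2k-1}(\delta)$ by~\eqref{eq:betacap}. Lemma~\ref{lem:half} supplies the preferences. By Lemma~\ref{lem:caps}, $C_{2k-1}(\delta)^n$ equals $(1-\delta^2)^d$ up to a factor polynomial in $d$.\qed

\section{Remaining Proofs}

\subsection{Proof of Lemma~\ref{lem:gap}}\label{sec:gap}

We reduce to Beta laws whose parameters sum to $d$, and then show that the symmetric one is the most spread out. The use of logarithmic coordinates in Step~1 is familiar from work on the (B) conjecture \citep{CFM}. Step~2 is a skewness property of Beta laws; see \citet{AOW} for related comparisons.

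Let $X=\mu\cdot x$, and let $\alpha$ be the minimum in the lemma. We may assume that $\alpha>0$. Rescaling $x$ affinely so that its extreme values are $0$ and $1$ can only widen the gap $\gamma$. So assume that $x(1)=1$, $x(2)=0$ and $0<t<t+\gamma<1$.

\medskip\noindent\emph{Step 1: reduction to a Beta law.}
For $v\in(0,1)$, write $\ell=\log(v/(1-v))$. Parametrize the slice $\{X=v\}$ by $c_s=\mu(s)/(1-v)$ for $s\ge3$. The constraints $\mu(1),\mu(2)\ge0$ show that $M_x(v)$ is proportional to $(1-v)^{d-2}N(\ell)$, where $N(\ell)$ is the Lebesgue measure of
\[
\Big\{c\in\BR_+^{d-2}:\ \sum_{s\ge3}x(s)c_s\le\ee^\ell,\quad\sum_{s\ge3}(1-x(s))c_s\le1\Big\}.
\]
(For $d=2$, set $N=1$.) Substitute $c_s=\ee^{\zeta_s}$. The constraints define a convex set of pairs $(\ell,\zeta)$, and the Jacobian $\exp\sum_s\zeta_s$ is log-concave. By Pr\'ekopa's theorem, $N$ is log-concave.

The density $\psi$ of $B\sim\mathrm{Beta}(k,d-k)$ is proportional to $(1-v)^{d-2}\ee^{(k-1)\ell}$. Therefore $M_x/\psi$ is log-concave in $\ell$, for every real $k\in(0,d)$. By continuity, choose $k$ so that $\BP(B\ge t+\gamma)=\BP(X\ge t+\gamma)$.

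We claim that $\BP(B\le t)\ge\BP(X\le t)$. Otherwise $M_x/\psi>1$ somewhere in $(0,t)$, and $M_x/\psi<1$ somewhere in $(t,t+\gamma)$. Also $M_x/\psi\ge1$ somewhere in $(t+\gamma,1)$, by the choice of $k$. This contradicts log-concavity.

Let $Q$ be the quantile function of $B$, and put $R(\xi)=Q(\xi)-Q(1-\xi)$ for $\xi\in[\frac12,1)$. Both tails of $B$ have mass at least $\alpha$, so $\alpha<\frac12$ and $R(1-\alpha)\ge\gamma$. It thus suffices to prove that
\begin{equation}\label{eq:iqr}
1-\xi\le C_{d-1}(R(\xi))\qquad\text{for }\xi\in[\tfrac12,1).
\end{equation}
Replacing $B$ by $1-B$ does not change $R$, so assume that $k\le d-k$. Write $Q_1=Q(1-\xi)$, $Q_2=Q(\xi)$, $A(v)=v(1-v)$ and $G=\sqrt A\,\psi$.

\medskip\noindent\emph{Step 2: $G(Q_1)\ge G(Q_2)$.}
The function $G$ is proportional to $v^a(1-v)^b$, with $a=k-\frac12\le b=d-k-\frac12$ and $b>0$. If $a\le0$, then $G$ is decreasing and we are done. If $a>0$, then $G$ vanishes at both ends and is unimodal, with its mode at $\ell_0=\log(a/b)\le0$. For $0<h<\max G$, let $v_-(h)<v_+(h)$ solve $G=h$, and let $\ell_\pm$ be the corresponding values of $\ell$.

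As a function of $\ell$, $\log G$ has second derivative $-(a+b)/(4\cosh^2(\ell/2))$. Because $\ell_0\le0$, this is at least as negative at $\ell_0+u$ as at $\ell_0-u$, for every $u\ge0$. Hence $\ell_+-\ell_0\le\ell_0-\ell_-$. Moreover,
\[
\frac{\psi}{|G'|}=\frac{\sqrt{v(1-v)}}{|a(1-v)-bv|}=\frac1{2\sqrt{ab}\,\big|\sinh((\ell-\ell_0)/2)\big|}.
\]
So $\psi/|G'|$ is at least as large at $v_+(h)$ as at $v_-(h)$. Integrating over the levels from $0$ to $h$ gives $\BP(B<v_-(h))\le\BP(B>v_+(h))$.

If $G(Q_1)<h<G(Q_2)$ for some $h$, then $Q_1<v_-(h)$ and $Q_2<v_+(h)$. This would give $\BP(B<Q_1)<\BP(B>Q_2)$, whereas both equal $1-\xi$.

\medskip\noindent\emph{Step 3: a differential inequality.}
Let $A_j=A(Q_j)$, $w_j=G(Q_j)^{-2}$ and $\lambda_j=\lambda(Q_j)$, where
\[
\lambda(v)=-A(v)\,\psi'(v)/\psi(v)=(d-2)v-(k-1).
\]
Step~2 says that $w_2\ge w_1$. We next check that $\lambda_1+\lambda_2\ge0$.

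Since $k\le d-k$, the variable $1-B$ stochastically dominates $B$. So $Q_1+Q_2\le1$, and hence $A_1\le A_2$. With Step~2, this gives $\psi(Q_1)\ge\psi(Q_2)$. Letting $\xi\downarrow\frac12$ shows that $\psi'\le0$ at the median, so $\lambda_1+\lambda_2\ge0$ at $\xi=\frac12$. Its derivative in $\xi$ is $(d-2)\big(1/\psi(Q_2)-1/\psi(Q_1)\big)\ge0$, so it stays nonnegative.

From $Q'=1/\psi(Q)$ we get $R'=\sqrt{A_1w_1}+\sqrt{A_2w_2}$ and
\begin{align*}
R''=\lambda_2w_2-\lambda_1w_1
&=\tfrac12(\lambda_2-\lambda_1)(w_1+w_2)+\tfrac12(\lambda_1+\lambda_2)(w_2-w_1)\\
&\ge\tfrac12(d-2)\,R\,(w_1+w_2).
\end{align*}
By the Cauchy--Schwarz inequality, $(R')^2\le(A_1+A_2)(w_1+w_2)$. Also,
\[
A_1+A_2=\tfrac12-(Q_1-\tfrac12)^2-(Q_2-\tfrac12)^2\le\tfrac12(1-R^2).
\]
Therefore $R''\ge(d-2)R(R')^2/(1-R^2)$.

Now let $\Psi(\xi)=\frac12-C_{d-1}(R(\xi))$. Its derivative is $c_{d-1}(1-R^2)^{(d-2)/2}R'$, so the last inequality says that $\Psi$ is convex. Since $\Psi(\frac12)=0$ and $\Psi(\xi)\to\frac12$ as $\xi\to1$, we have $\Psi(\xi)\le\xi-\frac12$. This is~\eqref{eq:iqr}.\qed

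\subsection{Proof of Proposition~\ref{prop:meu}}

Let $(g_1,\one-g_1)$ be the dominating allocation, so that $g_1\in[0,1]^d$. Put $\eta=\ep/(1-\ep)$. The two agents' strict preferences say that
\[
\Pi_1\subseteq\Big\{\mu\cdot g_1>\frac c{1-\ep}\Big\},\qquad
\Pi_2\subseteq\Big\{\mu\cdot g_1<\frac c{1-\ep}-\eta\Big\}.
\]
Lemma~\ref{lem:gap} gives the bound. For optimality, take $c=1/2$ and let $g_1$ be the indicator of half the states. The thresholds are then $(1\pm\eta)/2$, and both sets on the right have volume $C_{d-1}(\eta)>0$ by~\eqref{eq:betacap}. Choose for $\Pi_1$ and $\Pi_2$ compact convex subsets of nearly that volume.\qed

\end{document}
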